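# How Many Servers Does Join-Idle-Queue with Service Elasticity Need? A Sharp Stability Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study TABS, the token-based load balancing and auto-scaling scheme of Mukherjee, Dhara, Borst and van Leeuwaarden. A subcritically loaded system can be unstable under this scheme. Mukherjee and Stolyar proved, for exponential service times, that it is stable once the number $N$ of servers is large enough, by an argument that gives no bound on $N$. We determine how large $N$ must be.

For load $\lambda$, standby rate $\mu$ and setup rate $\nu$, stability is governed by the number $\Theta\approx\lambda^2(1-\lambda)N^3\nu/\mu$. We give conditions for stability and for transience that hold for every $N$ and every service time distribution of finite variance. They show that the required size grows as the cube root of the setup time. When standby periods are long compared with service times, we find the threshold exactly. It solves an equation in Bessel functions, is insensitive to the service time distribution, and depends on the fractional part of $\lambda N$. In particular, stability is monotone neither in $N$ nor in the load.

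## 1. Introduction

**Background and motivation.** A large service system must decide where to send each task and how many servers to keep switched on. Before the delay or energy use of a joint rule can be discussed, one has to know that its queues do not grow without bound.

*Pull-based load balancing.* Join-Idle-Queue [7] sends a task to an idle server if there is one, and to a random server otherwise. Stolyar [13] proved that waiting vanishes as the system grows, for service times with decreasing hazard rate. His proof rests on monotonicity. Foss and Stolyar [5] treated general service times, where monotonicity is lost, at loads below $1/2$.

*Auto-scaling with a central queue.* Models with setup times, such as those in [6], usually keep the waiting tasks in one queue. A large backlog then keeps every active server busy. This fails when each server has its own queue, because one server may switch off while another is heavily backlogged.

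*Joint schemes and their stability.* The TABS scheme [10] adds auto-scaling to Join-Idle-Queue using a bounded number of messages per task. Anselmi [1] analyzed related scaling rules in the mean-field limit. The analysis in [10] assumes finite buffers, and leaves open whether a system of given size with infinite buffers is stable.

The closest work to ours is that of Mukherjee and Stolyar [11]. They explained why two servers can be unstable, and proved stability for exponential service times and all sufficiently large $N$. Their proof obtains a contradiction from a mean-field limit, so it does not certify any particular $N$. We know of no earlier quantitative answer.

**Key contributions and our approach.** Theorem 2.1 gives conditions for stability and transience at finite $N$, with general service times. They are exact for two servers, apart from the case of equality, and they determine the order of the required system size as setups become slow. Theorem 2.2 gives the exact threshold for long standby periods. For an irrational load $\lambda$, it implies that the largest unstable system has about

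$$0.738\,\Big(\frac{\mu}{\nu\lambda^2(1-\lambda)}\Big)^{1/3}$$

servers.

Following [11], we study systems in which $k$ servers have infinite queues. These are induced chains in the sense of [4]. We replace the induction in [11] by a compactness argument borrowed from the theory of stochastic persistence [2].

The main new step is to compare an infinite queue with the *largest finite* workload. The latter grows at least as fast as an infinite queue, except while every server with a finite queue is inactive. Stability thus reduces to an estimate for one rare event, and no mean-field limit is needed. The exact threshold comes from a separation of time scales in the system with $\lfloor\lambda N\rfloor$ infinite queues.

**Organization of the paper.** Section 2 contains the model and the results. Section 3 derives them from a stability criterion and four estimates. Section 4 proves the criterion and three of the estimates, and Section 5 proves the fourth. Section 6 lists what remains open.

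## 2. Model description and main results

There are $N\ge2$ unit-speed, work-conserving servers with infinite buffers. Tasks arrive in a Poisson stream of rate $\Lambda=\lambda N$, where $0<\lambda<1$. Their service requirements are independent copies of a random variable $S>0$ with $\mathbb ES=1$.

**TABS scheme [10, 11].** Each server is busy, idle-on, off, or in setup. Busy and idle-on servers are called *active*.

- A server that runs out of work becomes idle-on. An idle-on server switches off at rate $\mu$.
- An arriving task goes to a uniformly chosen idle-on server, if there is one. Otherwise it goes to a uniformly chosen busy server, or is lost if there is none.
- A task that finds no idle-on server also moves a uniformly chosen off server, if there is one, into setup.
- A server in setup becomes idle-on at rate $\nu$.

**Notation.** The state of a server is "off", "setup", or its workload in $[0,\infty)$, where workload $0$ means idle-on. The states of all servers form a Markov process $Z$. Let $o$ be the state in which all servers are off.

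The system is *stable* if $o$ is reached in finite mean time from every state and has finite mean return time. It then has a unique stationary distribution. For exponential $S$ this is the positive recurrence studied in [11]. The system is *transient* if its total workload tends to infinity almost surely.

Put

$$k_*=\lfloor\Lambda\rfloor,\qquad \varphi=\Lambda-k_*,\qquad \Theta=\frac{\nu\,\Lambda^2(N-k_*)}{\mu},\qquad \gamma=\mu\,\mathbb ES^2,$$

and

$$d(n)=\min_{1\le l\le n}\Big(\frac l\Lambda+\frac1{l\nu}\Big),$$

where $l$ runs over integers.

**Theorem 2.1.** *There is an absolute constant $C$ such that the following hold for all $N,\lambda,\mu,\nu$ and $S$.*

*(i) The system is stable if $\mu(\Lambda-1)\,d(N-1)<\Lambda+1$. For $N=2$, it is transient if the reverse strict inequality holds.*

*(ii) The system is stable if $\mathbb ES^2<\infty$ and $\min\{\Theta,\ \lambda\Lambda^2/\mu\}\ge C(1+\gamma)^3$.*

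*(iii) The system is transient if $\Lambda>1$ and $\Theta<\varphi(1-\varphi)\Lambda/(k_*+1)$.*

For fixed $\lambda$ and $\nu$ we have $d(N-1)\to0$ as $N\to\infty$. Hence part (i) already contains the large-$N$ stability theorem of [11].

To state the exact threshold, write $(x)_l=x(x+1)\cdots(x+l-1)$, with $(x)_0=1$. For $0<\varphi<1$, let $\theta_c(\varphi)$ be the unique positive root of

$$\sum_{l\ge1}\frac{\theta^l}{l!\,(1-\varphi)_{l-1}}=\varphi. \tag{2.1}$$

In terms of modified Bessel functions, this equation reads

$$\sqrt\theta\,I_{1-\varphi}(2\sqrt\theta)=\varphi\, I_{-\varphi}(2\sqrt\theta).$$

The term $l=2$ in (2.1) shows that $\theta_c(\varphi)^2\le2\varphi(1-\varphi)$. So $\theta_c$ extends continuously to $[0,1]$ with $\theta_c(0)=\theta_c(1)=0$.

**Theorem 2.2.** *Fix $S$ with $\mathbb ES^2<\infty$. Consider a sequence of systems along which*

$$N\to\infty,\quad \mu\to0,\quad \lambda\to\lambda_\infty\in(0,1),\quad \varphi\to\varphi_\infty\in[0,1],\quad \Theta\to\theta\in[0,\infty]. \tag{2.2}$$

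*The systems are eventually stable if $\theta>\theta_c(\varphi_\infty)$, and eventually transient if $\theta<\theta_c(\varphi_\infty)$.*

Now fix $\lambda$. Let $N_0$ be the least integer such that the system is stable for every $N\ge N_0$. Let $\theta^*>0$ be the supremum of $\theta_c$ over the fractional parts of $\lambda,2\lambda,3\lambda,\dots$, and put

$$\hat N=\Big(\frac{\mu}{\nu\lambda^2(1-\lambda)}\Big)^{1/3}.$$

**Corollary 2.3.** *Fix $\lambda$, and fix $S$ with $\mathbb ES^2<\infty$.*

*(i) If $\mu$ is fixed and $\nu\to0$, then $N_0/\hat N$ stays between two positive constants.*

*(ii) If $\mu\to0$ and $\mu/\nu\to\infty$, then $N_0/\hat N\to(\theta^*)^{1/3}$.*

Numerically, $\max\theta_c\approx0.402$, attained near $\varphi=0.70$. This gives the constant $0.738$ for irrational $\lambda$.

**Remark 1 (the three factors of $N$).** Suppose that $k_*$ servers have long queues. They fall short of the load by $\varphi$. The other servers are nearly all in setup, so one of them becomes active at rate about $\nu(N-k_*)$. It starts about $\Lambda/\mu$ busy periods before switching off. Each has mean length of order $\Lambda$, because the load per busy server is below one by an amount of order $1/\Lambda$. The product of these three factors is $\Theta$. The long queues drain when the mean number of additional busy servers exceeds $\varphi$.

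**Remark 2 (stability is not monotone).** For $\varphi=1/2$, equation (2.1) becomes $2\sqrt\theta\tanh(2\sqrt\theta)=1$, so $\theta_c(1/2)\approx0.360$. Take $\lambda=1/2$ in the regime of Corollary 2.3(ii). Eventually, throughout the range $0.01\hat N\le N\le0.7\hat N$, every even $N$ is stable and every odd $N$ is transient. Similarly, with $N,\mu,\nu$ unchanged, a system can be transient at $\Lambda=k+\frac12$ and stable at $\Lambda=k+1$. Non-monotone stability regions were previously known for multiclass networks [3].

## 3. Proofs of the main results

### 3.1 Saturated systems

In the *$k$-saturated system*, servers $1,\dots,k$ have infinite workloads. The other servers have finite workloads and are called *ordinary*. The case $k=0$ is the original system. Stability is defined as before, with $o$ the state in which all ordinary servers are off.

Let $m$, $U$, $\Delta_0$ and $\Delta_1$ count the ordinary servers that are busy, idle-on, off and in setup, respectively. Let $A=m+U$, and let $Y$ be the total ordinary workload. For $k\ge1$, put

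$$r=\frac{\Lambda\,\mathbf 1\{U=0\}}{k+m},\qquad j=\Lambda-k.$$

Every busy server receives work at rate $r$. We write $\pi(f)$ for $\int f\,d\pi$ and $\pi(f;E)$ for $\int_Ef\,d\pi$.

Call $k\ge1$ *good* if every stationary distribution $\pi$ of the $k$-saturated system satisfies $\pi(r)<1$. The value $k=N$ is good, since then $r=\lambda$.

**Proposition 3.1.** *Let $0\le k_0<N$, and suppose that every $k>k_0$ is good. Then the $k_0$-saturated system is stable. If moreover $k_0\ge1$ and its stationary distribution has $\pi(r)>1$, then the original system is transient.*

### 3.2 Drift of the saturated servers: auxiliary results

**Lemma 3.2.** *Let $1\le k<N$. If $\mu j\,d(N-k)<k(\Lambda+1)$, then $k$ is good. In particular, every $k\ge\Lambda$ is good. If $k=N-1$ and the reverse strict inequality holds, then every stationary distribution has $\pi(r)>1$.*

**Lemma 3.3.** *Let $k\ge1$, and let $h\ge2$ be an integer with $j>h-1$ and $j\ge2h-4$. Put $\bar q=h^2\gamma/(j-h+1)$. Then $k$ is good if*

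$$2h\bar q^{\,h-1}\le1\qquad\text{and}\qquad 6h^2\bar q^{\,h-1}\mu j\,d(N-k)<k^2.$$

**Lemma 3.4.** *In the setting of Theorem 2.2, let $0<\theta<\infty$, and let $k$ vary so that $j\to1$. Then $k$ is eventually good.*

**Proposition 3.5.** *Let $k=k_*\ge1$, and let $\pi$ be a stationary distribution of the $k$-saturated system. Then*

$$\pi(m)-\varphi=k\,(1-\pi(r)),\qquad (1-\varphi)\,\pi(m)\le\Theta\,(k+1)/\Lambda. \tag{3.1}$$

*In the setting of Theorem 2.2, if $\theta<\infty$ and $0<\varphi_\infty<1$, then*

$$\pi(m)\to\frac{\sum_{l\ge0}l\,w_l}{\sum_{l\ge0}w_l},\qquad\text{where}\quad w_l=\frac{\theta^l}{l!\,(1-\varphi_\infty)_l}. \tag{3.2}$$

We record what Lemmas 3.2 and 3.3 say in terms of $\Theta'=\frac12\min\{\Theta,\lambda\Lambda^2/\mu\}$. Let $1\le k<\Lambda$. Taking $l=N-k_*$ in the definition of $d$ gives

$$\mu\,d(N-k)\le\frac\mu\lambda+\frac{\Lambda^2}\Theta\le\frac{\Lambda^2}{\Theta'}.$$

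Also $\Lambda/k\le1+j$. Hence $k$ is good in each of the following cases.

- **(G1)** $j(1+j)\le\Theta'$. This follows from Lemma 3.2.
- **(G2)** $j\ge1+16\gamma$ and $96\gamma j(1+j)^2<(j-1)\Theta'$. This is Lemma 3.3 with $h=2$.
- **(G3)** $j\ge\max\{6,64\gamma\}$ and $192(32\gamma)^3<\Theta'$. This is Lemma 3.3 with $h=4$, using $\bar q\le32\gamma/j\le\frac12$ and $(1+j)^2\le2j^2$.

*Proof of Theorem 2.1.* (i) The function $n\,d(n)$ is nondecreasing. Indeed, if $n\le n'$ and $l$ attains the minimum in $d(n')$, then using $\min\{l,n\}$ gives $d(n)\le(n'/n)\,d(n')$. For $1\le k<\Lambda$ we therefore have

$$j\,d(N-k)\le\frac{\Lambda-k}{N-k}\,(N-1)\,d(N-1)\le(\Lambda-1)\,d(N-1).$$

By Lemma 3.2 every $k$ is good, and Proposition 3.1 gives stability. For $N=2$, the converse follows from the last statement of Lemma 3.2 and Proposition 3.1 with $k_0=1$.

(ii) For a large enough absolute constant $C$, every $k<\Lambda$ satisfies (G1) or (G3).

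(iii) Every $k>k_*$ is good, so the $k_*$-saturated system is stable. By (3.1), its stationary distribution has $\pi(m)<\varphi$, and hence $\pi(r)>1$. Proposition 3.1 gives transience. ∎

*Proof of Theorem 2.2.* For $0<\varphi_\infty<1$,

$$\sum_{l\ge0}(l-\varphi_\infty)w_l=-\varphi_\infty+\sum_{l\ge1}\frac{\theta^l}{l!\,(1-\varphi_\infty)_{l-1}}.$$

Suppose $\theta$ is finite and differs from $\theta_c(\varphi_\infty)$. By Proposition 3.5, $1-\pi(r)$ in the $k_*$-saturated system eventually has the sign of $\theta-\theta_c(\varphi_\infty)$. With Proposition 3.1, this proves the transience statement.

Now let $\theta>\theta_c(\varphi_\infty)$. Theorem 2.1(ii) covers $\theta=\infty$, so assume $\theta<\infty$. Then $\gamma\to0$ and $\Theta'\to\theta/2>0$.

If infinitely many of the systems are not stable, then each of these has some $k<\Lambda$ that is not good. Pass to a subsequence along which the corresponding $j$ tends to $j_\infty\in[0,\infty]$. In every case, $k$ is eventually good:

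- if $j_\infty=0$, by (G1);
- if $0<j_\infty<1$, by the first paragraph, since then $k=k_*$ and $j_\infty=\varphi_\infty$;
- if $j_\infty=1$, by Lemma 3.4;
- if $1<j_\infty<\infty$, by (G2);
- if $j_\infty=\infty$, by (G3).

This is a contradiction. ∎

*Proof of Corollary 2.3.* As $N\to\infty$, we have $\Theta\sim(N/\hat N)^3$ uniformly in $\mu$ and $\nu$. Moreover, if an open subinterval of $(0,1)$ contains the fractional part of some $\lambda N$, then the set of such $N$ has bounded gaps. Part (i) now follows from Theorem 2.1(ii) and (iii).

For part (ii), fix a small $\varepsilon>0$. Any sequence with $N\ge(1+\varepsilon)(\theta^*)^{1/3}\hat N$ has a subsequence satisfying (2.2) with $\theta>\theta^*\ge\theta_c(\varphi_\infty)$. So all such systems are eventually stable. Conversely, by bounded gaps we can choose $N\sim(1-\varepsilon)(\theta^*)^{1/3}\hat N$ with $\theta_c(\varphi)\to\theta^*$. These systems are eventually transient. ∎

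## 4. Proofs of Proposition 3.1 and Lemmas 3.2–3.4

### 4.1 Proof idea and the roadmap

List the workloads of the busy ordinary servers as $x_1\ge\dots\ge x_m$, and put $x_i=0$ for $i>m$. A *blackout* is a period during which $A=0$.

Outside blackouts, $x_1$ has drift at least $r-1$, which is the drift of a saturated server. In steady state, $x_1$ has mean drift zero. So saturated servers can gain work in the long run only through blackouts.

Lemma 3.2 weighs each blackout against the idle periods of the last active ordinary server. This is enough when $j$ is small. Lemmas 3.3 and 3.4 also use the fact that several servers must switch off in succession before a blackout begins.

### 4.2 Rate conservation

Let $\mathcal L$ be the generator of the $k$-saturated system, $k\ge1$. Thus $\mathcal Lf$ is the right derivative of $f$ as all positive workloads fall at unit speed, plus the sum over transitions of the rate times the mean increment of $f$. The transitions are as follows.

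- Each busy server receives a task at rate $r$. Every such arrival also moves an off server, if there is one, into setup.
- Each idle-on server receives a task at rate $\Lambda/U$ and switches off at rate $\mu$.
- Each server in setup becomes idle-on at rate $\nu$. We call this an *activation*.

Let $\pi$ be stationary. Suppose that $f$ is Lipschitz in the ordinary workloads when the sets of off and setup servers are held fixed, and that its increments at transitions are integrable under $\pi$. Then

$$\pi(\mathcal Lf)=0. \tag{4.1}$$

This is the rate conservation law [9], and it does not require $f$ itself to be integrable. Indeed, $f(Z(1))-f(Z(0))$ is integrable with mean $\pi(\mathcal Lf)$. Truncating $f$ to $[-K,K]$ gives a difference with mean zero and no larger modulus. Letting $K\to\infty$ proves (4.1).

### 4.3 Compactness and the proof of Proposition 3.1

In the $k_0$-saturated system, allow the workloads of servers $k_0+1,\dots,N$ to take values in $[0,\infty]$. The state space is then compact.

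Construct the process from all initial states with the same Poisson clocks. The arrival clock carries the service requirements and uniform variables for the random choices. Each server has clocks of rates $\mu$ and $\nu$, whose rings are ignored unless the server is idle-on or in setup, respectively.

Fix an initial state $z$. Almost surely, no clock rings at an instant when a workload of this process drops to zero. Let $z'\to z$. By induction over the rings in a bounded time interval, the process started from $z'$ eventually makes the same transitions, and its workloads converge. Hence the process is Feller.

Let $g$ be the rate at which work is routed to servers $k_0+1,\dots,N$, minus the number of them that are busy. This function is bounded, and the same argument shows that

$$G(z)=\mathbb E_z\int_0^1g(Z(s))\,ds$$

is continuous. We claim that for some integer $T$,

$$\mathbb E_z\int_0^Tg(Z(s))\,ds\le-1 \tag{4.2}$$

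whenever one of these servers has workload at least $T^2$ in $z$.

Otherwise, choose a violating state $z_T$ for each $T$. Let $\pi$ be a weak limit point of $T^{-1}\int_0^T\mathbb P_{z_T}(Z(s)\in\cdot)\,ds$. By the Feller property $\pi$ is stationary, and by continuity $\pi(g)=\pi(G)\ge0$. Workloads fall at speed at most one, so $\pi$ is carried by states with more than $k_0$ infinite workloads.

The set of servers with infinite workload never changes. Up to relabelling, $\pi$ is therefore a mixture of stationary distributions $\pi'$ of $k$-saturated systems with $k>k_0$. By (4.1) with $f=Y$, the finite workloads contribute zero to $\pi'(g)$. Thus

$$\pi'(g)=(k-k_0)(\pi'(r)-1)<0.$$

This contradicts $\pi(g)\ge0$ and proves (4.2).

Return to finite ordinary workloads, and let $\mathcal C=\{x_1<T^2\}$. We have $\mathbb E_zY(T)\le Y(z)-1$ outside $\mathcal C$, and $\mathbb E_zY(T)\le Y(z)+\Lambda T$ everywhere. By Foster's criterion [8, Theorem 11.3.4], the chain $Z(nT)$ enters or re-enters $\mathcal C$ in at most $Y(z)+\Lambda T+1$ steps on average.

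From any state of $\mathcal C$, the process is in $o$ at time $T^2+T$ with probability bounded away from zero. It suffices that no task arrives, that every setup clock rings before $T^2$, and that every standby clock rings in $(T^2,T^2+T)$. By repeated trials, the mean time to reach $o$ is at most a constant times $1+Y(z)$. The process leaves $o$ for a state with $Y=0$, so it is stable.

Now suppose $k_0\ge1$ and $\pi(r)>1$, and start the saturated system in $o$. Let $H_i(t)$ be the work routed to saturated server $i$ by time $t$, minus $t$. The law of large numbers for regenerative processes gives $H_i(t)/t\to\pi(r)-1>0$. So for some $K$, with probability at least $1/2$, we have $H_i(t)>-K$ for all $i$ and $t$.

Start the original system with workloads at least $K$ at servers $1,\dots,k_0$ and the other servers off. On the event just described, it makes the same transitions as the saturated system and never visits $o$. Such a starting state is reached from $o$ with positive probability. Hence $o$ is visited only finitely often.

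From states with total workload at most a given constant, $o$ is reached within a fixed time with probability bounded away from zero. The total workload must therefore tend to infinity. ∎

### 4.4 The largest workload and the proof of Lemma 3.2

Let $\pi$ be stationary. Applying (4.1) to $\mathbf 1\{A=0\}$ identifies the rate of blackouts:

$$\beta:=\nu\,\pi(\Delta_1;A=0)=\mu\,\pi(A=U=1). \tag{4.3}$$

During a blackout, every arrival starts a setup if some server is off. For any $l\le N-k$, after at most $l$ arrivals either the blackout has ended or at least $l$ setups are in progress. So the mean remaining length $\tau(\Delta_1)$ of a blackout is at most $d(N-k)$. Applying (4.1) to $\tau(\Delta_1)\mathbf 1\{A=0\}$ gives

$$\pi(A=0)\le\beta\,d(N-k). \tag{4.4}$$

From every state, the process is in $o$ with positive probability at all sufficiently large times. Hence $\pi(A=0)>0$, and so $\beta>0$.

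Now consider $x_1$. If $m\ge1$, then $\mathcal Lx_1\ge r-1$. If $m=0<U$, then $\mathcal Lx_1=\Lambda$ and $r=0$. If $A=0$, then $\mathcal Lx_1=0$ and $r-1=j/k$. By (4.1) and (4.3),

$$1-\pi(r)\ \ge\ (\Lambda+1)\frac\beta\mu-\frac jk\,\pi(A=0). \tag{4.5}$$

The right side is positive if $j\le0$. For $j>0$, it is positive by (4.4) and the hypothesis.

If $k=N-1$, there is a single ordinary server, and every blackout has mean length $1/\Lambda+1/\nu=d(1)$. Then (4.4) and (4.5) are equalities, which proves the last statement. ∎

### 4.5 A smoothed maximum and the proof of Lemma 3.3

For $a>0$, put $\rho=a/(1-\mathbb Ee^{-aS})$. This is a continuous function of $a$ with range $(1,\infty)$. The inequality $1-e^{-y}\ge y/(1+y)$ and Jensen's inequality for the size-biased law of $S$ give

$$\rho\le1+a\,\mathbb ES^2. \tag{4.6}$$

**The smoothed maximum.** Define $V=v(x_1,x_2)$, where

$$v(x,y)=x\vee y+\frac{e^{-a|x-y|}+e^{-a(x\vee y)}}{3a}.$$

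The partial derivative of $v$ in the smaller variable is $e^{-a|x-y|}/3$, and in the larger variable it is at least $1/3$. So no arrival decreases $V$. Activations and switch-offs leave it unchanged.

Let $E_1=e^{-ax_1}$ and $E_2=e^{-a(x_1-x_2)}\ge E_1$. An arrival at the server holding $x_1$ increases $V$ by $1-(E_1+E_2)/(3\rho)$ on average. If $m\ge2$, an arrival at the server holding $x_2$ increases it by at least $E_2/3$ on average. Service changes $V$ at rate $-1+E_1/3$ if $m\ge2$, and at rate $-1+2E_1/3$ if $m=1$.

Consequently, $D:=\mathcal LV-(r-1)$ satisfies

$$D\ \ge\ \begin{cases}\frac13E_1\big[\,1-r/\rho+r(1-1/\rho)\,\big], & m\ge2,\\[2pt] \frac23E_1(1-r/\rho), & m\le1\le A,\\[2pt] -j/k, & A=0.\end{cases} \tag{4.7}$$

When $m=0<U$, the middle bound holds because $r=0$ and $D\ge1$.

Choose $a$ so that $\rho=\Lambda/(k+h-1)$, which is possible since $j>h-1$. If $m\ge2$ and $U=0$, the bracket in (4.7) equals $(r/\Lambda)(m+j-2h+2)$. This is nonnegative since $j\ge2h-4$. Hence

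$$D\ge\tfrac13E_1(1-r/\rho)^+\qquad\text{whenever }A\ge1,\text{ except when }A=m=1. \tag{4.8}$$

**The risk of a blackout.** Put $q=h\mu/(ka)$. By (4.6),

$$ka\ge\frac{k\,(j-h+1)}{(k+h-1)\,\mathbb ES^2}\ge\frac{j-h+1}{h\,\mathbb ES^2}.$$

Thus $q\le\bar q$. The lemma is used only for $h=2$ and $h=4$, where $2hq^{h-1}\le1$ gives $q\le1/2$. For general $h$ it gives $q<1$, and we treat this case at the end. Define

$$\Psi=q^{A\wedge h}\,e^{-a(x_1+\dots+x_h)}.$$

Arrivals and activations never increase $\Psi$. We bound its drift in four cases.

(a) *$A\le h$ and $U>0$.* Here $m\le h-1$. Service contributes $ma\Psi$. Arrivals contribute $-(\Lambda/\rho)a\Psi=-(k+h-1)a\Psi$. Switch-offs contribute at most $(h\mu/q)\Psi=ka\Psi$. So $\mathcal L\Psi\le0$.

(b) *$1\le A\le h-1$ and $U=0$.* Here $r\ge\rho$, and $\mathcal L\Psi\le ma(1-r/\rho)\Psi\le0$.

(c) *$A>h$, or $A=h$ and $U=0$.* Here $r\le\rho$, and no switch-off changes $\Psi$. So

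$$\mathcal L\Psi\le(m\wedge h)\,a(1-r/\rho)\Psi\le haq^hE_1(1-r/\rho).$$

(d) *$A=0$.* Here $\mathcal L\Psi=-(1-q)\nu\Delta_1$.

**Combining the two functions.** Let $f=V-c\Psi/a$, with $c=1/(3hq^h)$. By (4.8) and (a)–(c), we have $\mathcal Lf\ge r-1$ whenever $A\ge1$, except possibly when $A=m=1$. In that case, (4.7) and (b) give

$$\mathcal Lf-(r-1)\ge\big(\tfrac23-cq\big)E_1(1-r/\rho)\ge0,$$

because $cq\ge2/3$ and $r\ge\rho$. Now (4.1), (4.3), (4.4) and (d) yield

$$1-\pi(r)\ \ge\ \beta\Big[\frac{c(1-q)}a-\frac{j\,d(N-k)}k\Big]=\beta\Big[\frac{k(1-q)}{3h^2\mu q^{h-1}}-\frac{j\,d(N-k)}k\Big].$$

If $q\le1/2$, this is positive by the second hypothesis.

It remains to treat $q>1/2$. Add a constant $B\ge0$ to $\Psi$ on $\{A=0\}$ only, with $B=(1/2)-(1-q)$. This changes $\mathcal L\Psi$ only when $A=0$ or $A=U=1$. In case (d), the factor $1-q$ becomes $1/2$. When $A=U=1$, a switch-off now contributes $\mu/2\le h\mu=ka\Psi$, so (a) still holds. The conclusion follows as before. ∎

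### 4.6 Proof of Lemma 3.4

Fix $q=\min\{1/4,\theta/200\}$, and put $a=8\mu/(kq)$ and $c=1/(6q^2)$. Define $\rho$, $V$ and $D$ from this $a$ as in Section 4.5. The bounds (4.7) hold for every $a>0$.

By (4.6), $\Lambda(\rho-1)\to0$. Since $j\to1$, it follows that

$$\Lambda/\rho=k+1+o(1).$$

Eventually, then, $r\le\rho$ whenever $U>0$ or $m\ge2$. So (4.8) again follows from (4.7). Define

$$\Psi=w\,e^{-a(x_1+x_2)},\qquad w=\begin{cases}1,&A=0,\\ q(1+\Delta_0/N),&A=1,\\ q^2,&A\ge2,\end{cases}$$

and $f=V-c\Psi/a$. Arrivals and activations never increase $\Psi$.

If $A\le2$ and $U>0$, then

$$\mathcal L\Psi\le\big(a-a\Lambda/\rho+4\mu/q\big)\Psi\le0.$$

If $A>2$, or $A=2$ and $U=0$, then (c) of Section 4.5 holds with $h=2$. In all these states, $\mathcal Lf\ge r-1$.

Next let $A=m=1$, so that $1-r/\rho=o(1/\Lambda)$. We now keep the contributions of activations and of the setups started by arrivals at saturated servers:

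$$\mathcal L\Psi\le a(1-r/\rho)\Psi-qE_1\Big[(1-q)\nu\Delta_1+\frac{kr}N\mathbf 1\{\Delta_0>0\}\Big].$$

If $\Delta_0=0$, then $\nu\Delta_1=\nu(N-k-1)\sim\theta\mu/\Lambda^2$. Also $kr/N\to\lambda_\infty>0$. In either case the bracket is eventually at least $\theta\mu/(2\Lambda^2)$.

The first term is $o(\mu/\Lambda^2)E_1$. Thus $-c\,\mathcal L\Psi/a$ is at least a positive constant times $E_1/\Lambda$, while $D\ge-o(1/\Lambda)E_1$ by (4.7). Hence $\mathcal Lf\ge r-1$ here too.

Finally, $\mathcal L\Psi\le-(1-2q)\nu\Delta_1\le-\nu\Delta_1/2$ on $\{A=0\}$. As before,

$$1-\pi(r)\ \ge\ \beta\Big[\frac c{2a}-\frac{j\,d(N-k)}k\Big]\ \ge\ \frac{\beta k}\mu\Big[\frac1{96q}-\frac{j\Lambda^2}{k^2\Theta'}\Big].$$

The last bracket tends to $1/(96q)-2/\theta>0$. ∎

## 5. Time-scale separation: proof of Proposition 3.5

Throughout this section $k=k_*$. We put

$$b=\nu(N-k)=\Theta\mu/\Lambda^2,$$

which bounds the total activation rate.

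### 5.1 Bounds for a fixed system

Work reaches the ordinary servers at rate $\Lambda-kr=\Lambda\mathbf 1\{U>0\}+mr$. So (4.1) with $f=Y$ gives $\pi(m)=\Lambda-k\pi(r)$, which is the identity in (3.1). Applying (4.1) to $A$, $\Delta_1$ and $Y$ also gives

$$\mu\,\pi(U)=\nu\,\pi(\Delta_1)=\Lambda\,\pi(U=0,\Delta_0>0)\le b, \tag{5.1}$$

$$\pi\big(m(1-r)\big)=\Lambda\,\pi(U>0)\le\Theta/\Lambda. \tag{5.2}$$

If $m\ge l\ge1$, then $1-r\ge(l-\varphi)/(k+l)$. Hence

$$\pi(m;m\ge l)\le\frac{\Theta\,(k+l)}{\Lambda\,(l-\varphi)}. \tag{5.3}$$

The case $l=1$ completes the proof of (3.1).

From now on assume (2.2), with $\theta<\infty$ and $0<\varphi_\infty<1$. By (5.1), $\pi(U)=O(\Lambda^{-2})$ and $\pi(\Delta_0>0)\to0$. By (5.3), $m$ is uniformly integrable along the sequence.

We also need a bound on the workload. Let $f_K(x)=x^2$ for $x\le K$, and $f_K(x)=2Kx-K^2$ for $x>K$. Then $f_K(x+S)-f_K(x)\le2(x\wedge K)S+S^2$. Apply (4.1) to $\sum_if_K(x_i)$ and let $K\to\infty$. This gives

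$$\frac{2(1-\varphi)}{k+1}\,\pi(Y)\le\mathbb ES^2\,\big(\pi(m)+\Lambda\,\pi(U>0)\big),$$

so

$$\pi(Y)=O(\Lambda). \tag{5.4}$$

### 5.2 Balance at each level

Write $\pi_l=\pi(A=l)$. In what follows, $l\ge1$ is fixed, and constants may depend on it. Applying (4.1) to $\mathbf 1\{A\ge l\}$ gives $\mu\,\pi(U;A=l)=\nu\,\pi(\Delta_1;A=l-1)$. Since $\pi(\Delta_0>0)\to0$ and $N-k\to\infty$,

$$\Lambda^2\,\pi(U;A=l)=\theta\,\pi_{l-1}+o(1). \tag{5.5}$$

We next show that the balance of work in (5.2) holds asymptotically at each level separately. Put

$$e_l=\Lambda\,\pi\big(\Lambda\mathbf 1\{U>0\}-m(1-r);\ A=l\big).$$

Applying (4.1) to $Y\mathbf 1\{A\le l\}$ and using (5.4), we obtain

$$e_1+\dots+e_l+\Lambda\mu\,\pi(UY;A=l+1)=\Lambda\nu\,\pi(\Delta_1Y;A=l)\le\Lambda b\,\pi(Y)=O(\mu). \tag{5.6}$$

For a lower bound, let $K=\Lambda/\sqrt\mu$ and $f=K(1-e^{-Y/K})\mathbf 1\{A=l\}$. By concavity,

$$\mathcal Lf\le\mathbf 1\{A=l\}\Big[\Lambda\mathbf 1\{U>0\}-m(1-r)e^{-Y/K}\Big]+K(\mu U+\nu\Delta_1).$$

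On $\{A=l,\,U=0\}$ we have $m(1-r)=l(l-\varphi)/(k+l)$. Therefore (4.1) gives

$$e_l\ \ge\ -\frac{\Lambda l^2}{k}\cdot\frac{\pi(Y)}K-\Lambda l\,\pi(U>0)-2\Lambda Kb\ =\ -O(\sqrt\mu+1/\Lambda).$$

Together with (5.6), this shows that $e_l\to0$ for every $l$, and that the last term on the left of (5.6) tends to zero. That is,

$$\Lambda^2\,\pi(U>0,A=l)=l(l-\varphi)\,\pi_l+o(1), \tag{5.7}$$

$$\mu\,\pi(UY;A\le l)=o(1/\Lambda). \tag{5.8}$$

### 5.3 Two servers are rarely idle together

To compare (5.5) with (5.7), we prove that

$$\pi(U\ge2,\ A\le l)=o(\Lambda^{-2}). \tag{5.9}$$

This is an analogue of the fact that reflected Brownian motion does no pushing at corners [12]. We prove it directly, with a subharmonic test function.

Choose $s_0$ with $\mathbb E[S^2;S\le s_0]\ge0.9\,\mathbb ES^2$, and let $\psi(u)=(4s_0^2+u)^{1/4}$. For $x,y\ge0$ and $u=x^2+y^2$, we claim that

$$\mathbb E\psi\big((x+S)^2+y^2\big)+\mathbb E\psi\big(x^2+(y+S)^2\big)-2\psi(u)\ \ge\ \Big(2x+2y+\frac1{10}\Big)\psi'(u). \tag{5.10}$$

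Let $R=2xS+S^2\mathbf 1\{S\le s_0\}$. Both $\psi$ and $\psi''$ are increasing, so

$$\psi\big((x+S)^2+y^2\big)\ge\psi(u)+\psi'(u)R+\tfrac12\psi''(u)R^2.$$

Here $\mathbb ER\ge2x+0.9\,\mathbb ES^2$, and

$$\mathbb ER^2\le(2x+s_0)^2\,\mathbb ES^2\le\tfrac92(x^2+2s_0^2)\,\mathbb ES^2.$$

Add the corresponding bound for $y$, and use $\psi''(u)=-\frac34\psi'(u)/(4s_0^2+u)$. The left side of (5.10) is then at least

$$\Big[2x+2y+\Big(\frac95-\frac{27}{16}\Big)\mathbb ES^2\Big]\psi'(u).$$

Since $\mathbb ES^2\ge1$, this proves (5.10).

On $\{A\le l\}$, let $f$ be the sum of $\psi(x^2+y^2)$ over all pairs of active ordinary servers, where $x$ and $y$ are their workloads. On $\{A>l\}$, let $f=0$. Then $0\le f\le C_l(1+Y)$ for a constant $C_l$. We estimate the contributions to $\pi(\mathcal Lf)$.

*Activations and switch-offs.* By (5.1), (5.4) and (5.8), their total contribution is at most

$$C_l\big[\,b+b\,\pi(Y)+\mu\,\pi(U)+\mu\,\pi(UY;A\le l+1)\,\big]=o(1/\Lambda)$$

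in absolute value.

*Service and arrivals when $U=0$.* Eventually $r\ge1/2$ and $1-r\le l/k$ on $\{A\le l\}$. Put $t=1/\psi(u)$, so that $\psi'(u)=t^3/4$ and $2(x+y)\psi'(u)\le t$. By (5.10), each pair contributes at least

$$\frac{r\,\psi'(u)}{10}-2(1-r)(x+y)\psi'(u)\ \ge\ \frac{t^3}{80}-\frac{lt}k\ \ge\ -O(\Lambda^{-3/2}).$$

*Service and arrivals when $U>0$.* Service changes $f$ at a bounded rate, and $\pi(U>0)=O(\Lambda^{-2})$. Arrivals do not decrease $f$. On $\{U\ge2,\,A\le l\}$, a pair of idle-on servers contributes at least $(\Lambda/l)\,\mathbb E[\psi(S^2)-\psi(0)]$.

Since $\pi(\mathcal Lf)=0$, these bounds give $\Lambda\,\pi(U\ge2,A\le l)=o(1/\Lambda)$. This is (5.9).

### 5.4 Identification of the limit

Combining (5.5), (5.7) and (5.9) gives

$$l(l-\varphi_\infty)\,\pi_l=\theta\,\pi_{l-1}+o(1),\qquad l\ge1.$$

The laws of $A$ are tight, so they converge to the distribution proportional to $(w_l)_{l\ge0}$. Finally, $\pi(m\ne A)\to0$ and $m$ is uniformly integrable. This proves (3.2). ∎

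## 6. Conclusion

The system size that TABS needs for stability grows as the cube root of the setup time. For long standby periods, stability is decided by a birth–death chain that counts the servers helping $\lfloor\lambda N\rfloor$ backlogged ones. Its rates involve the service time distribution only through the mean.

Three questions remain open. For fixed $\mu$ we determine $N_0$ only up to a constant factor, and we do not claim that the dependence on $\gamma$ in Theorem 2.1(ii) is optimal. We do not treat the critical case $\theta=\theta_c$. Setup and standby times are exponential throughout. Lemmas 3.2 and 3.3 use the setup mechanism only through the mean length of a blackout, which suggests a way to treat other scale-up rules.
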